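\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage{algorithm,algpseudocode}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\eps}{\varepsilon}

\title{Exact Thresholds from Thresholds\\in Nearly Logarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every fixed $k\ge2$, we give a deterministic polynomial-time construction of a circuit that computes the $(n+1)$-out-of-$(kn+1)$ threshold function from $2$-out-of-$(k+1)$ threshold gates alone. Its depth is $O(\log n\log\log n)$. For $k\ge3$ the previous bound, due to Kozachinskiy and Podolskii, was $O(\log^2n)$. Cohen et al.\ conjectured depth $O(\log n)$. Our result determines the optimal depth up to a factor $\log\log n$, but does not prove that conjecture. The construction searches for a position claimed by none of $k$ players. It moves to an interval with a large share of the unused capacity and reads only the bits near the scale of that capacity. This can lead into an overfull interval, but then the rest has much more unused capacity, which pays for the lost work. We also obtain depth $O(\log N)$ on $N$ variables whenever the accepted and rejected densities may differ by $N^{-1/\log\log N}$.
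\end{abstract}

\section{Introduction}\label{sec:intro}
Write $\Th^m_a$ for the Boolean function that is one when at least $a$ of its $m$ inputs are one. The threshold-from-thresholds problem asks for a shallow circuit that computes $\Th^{kn+1}_{n+1}$ from gates $\Th^{k+1}_2$, without constants or negations. It comes from secure multiparty computation \cite{hm,cohen}. There a gate stands for a committee of $k+1$ players that emulates one player, the target function describes the largest tolerable number of corruptions, and the cost of the protocol is exponential in the depth. Cohen et al.\ \cite{cohen} conjectured that depth $O(\log n)$ can be attained by a polynomial-time construction for every fixed $k$. This paper concerns the range $k\ge3$, which includes the threshold of one third for perfect active security.

\emph{Two known bounds.} For $k=2$ the target is majority. Valiant's amplification method \cite{valiant} gives logarithmic depth, and Kozachinskiy and Podolskii \cite{kp} derived an explicit construction from the sorting network of Ajtai, Koml\'os, and Szemer\'edi \cite{aks}. Neither method is known to work for $k\ge3$. In that range the same authors proved the bound $O(\log^2n)$ and left its improvement open. They showed that the optimal depth is, up to a constant factor, the communication complexity of the following game. Each of $k$ players claims at most $n$ of $kn+1$ positions, and they must agree on an unclaimed position. Binary search solves the game by exchanging $k$ counts in each of $O(\log n)$ rounds.

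\emph{The question.} The second logarithm is the length of a count. Yet the search needs only the sign of the \emph{unused capacity} of an interval, which is its length minus the number of claims on it. At the start this number is one. Its low-order bits do not determine the signs of the two halves, because the players' sets may overlap and one half may be badly overfull. We ask whether this obstacle really costs a second logarithm:
\begin{quote}
\emph{With three or more players, how close to $\log n$ can the depth be brought while the threshold remains exact?}
\end{quote}
We reduce the extra factor from $\log n$ to $\log\log n$. We know of no earlier bound $o(\log^2n)$ for any $k\ge3$, constructive or not. Since every input must reach the output, the depth is at least $\log_{k+1}(kn+1)$. Whether the remaining factor $\log\log n$ is necessary is not decided here.

\subsection{Main results}\label{sec:results}
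A \emph{$k$-circuit} is a circuit whose gates all compute $\Th^{k+1}_2$ and whose inputs are variables. A wire may enter a gate more than once. Constants in asymptotic bounds may depend on $k$, except where $k$ appears in the bound.

\begin{theorem}\label{th:exact}
For every fixed $k\ge2$, a deterministic algorithm constructs in time polynomial in $n$ a $k$-circuit of depth $O(\log n\log\log n)$ that computes $\Th^{kn+1}_{n+1}$.
\end{theorem}

The circuit has polynomial size. Unfolding it gives a formula of size $n^{O(\log\log n)}$, in place of $n^{O(\log n)}$. The theorem also holds with gates $\Th_j^{k(j-1)+1}$ for any fixed $j\ge2$, which is the setting of \cite{cohen}. Indeed, such a gate computes $\Th^{k+1}_2$ when $k$ wires enter it $j-1$ times each and one more wire enters it once.

The circuit is obtained from a protocol for the game. This protocol does not require a fixed number of players or sets of equal size.

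\begin{theorem}\label{th:game}
Let $2\le k\le N$. Suppose that $k$ players hold subsets of $\{1,\ldots,N\}$ whose sizes sum to less than $N$. A deterministic blackboard protocol finds an element outside all these sets using $O(k\log N\,(\log\log N+\log k))$ bits.
\end{theorem}

The protocol tries to increase the ratio between the unused capacity of an interval and the square of its length. It makes progress either by shortening the interval or by finding more unused capacity. Recursive calls work modulo small powers of two, and each caller checks their answers with a larger modulus. Section~\ref{sec:search} shows that a wrong answer is worth as much as a correct one.

A gap between the accepted and rejected inputs reduces the depth further.

\begin{theorem}\label{th:gap}
Fix $k\ge2$. Given integers $N\ge1$ and $0\le a<N/k$, put $\eps=1/k-a/N$. A deterministic algorithm constructs in time polynomial in $N$ a $k$-circuit on $N$ variables, of depth
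\[
 O\bigl(\log N+\log(1/\eps)\log\log(1/\eps)\bigr),
\]
that outputs zero on inputs with at most $a$ ones and outputs one on inputs with at least $N-(k-1)a$ ones.
\end{theorem}

The two densities differ by $k\eps$. Thus the conjectured depth $O(\log N)$, and with it polynomial formula size, is attained for every $\eps\ge N^{-1/\log\log N}$.

\subsection{Relation to earlier constructions}\label{sec:related}
Table~\ref{tab:bounds} collects the bounds compared below.

\begin{table}[t]
\centering\small
\caption{Depth of $k$-circuits on $N$ variables for the threshold $1/k$.\label{tab:bounds}}
\begin{tabularx}{\linewidth}{@{}Xlll@{}}
\toprule
Method & Range & Gap $\eps$ & Depth\\
\midrule
Random amplification \cite{valiant} & $k=2$ & exact & $O(\log N)$\\
Sorting network \cite{aks,kp} & $k=2$ & exact & $O(\log N)$\\
Recursion over rejected sets \cite{hm} & $k\ge2$ & exact & $O(N)$\\
Binary search \cite{kp} & $k\ge2$ & exact & $O(\log^2N)$\\
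Unused capacity (Theorem~\ref{th:exact}) & $k\ge2$ & exact & $O(\log N\log\log N)$\\
\midrule
Approximate formulas \cite{cohen} & $k\ge2$ & $\Omega(1/\sqrt{\log N})$ & $O(\log N)$\\
Sampling and exact gadgets (Theorem~\ref{th:gap}) & $k\ge2$ & $N^{-1/\log\log N}$ & $O(\log N)$\\
\bottomrule
\end{tabularx}
\par\smallskip\begin{minipage}{\linewidth}\footnotesize\textit{Notes.} The first construction is probabilistic, and the third has exponential size. In the exact rows $N=kn+1$.\end{minipage}
\end{table}

\emph{Unused capacity.} We take this term from Mai's algorithm for capacitated vehicle routing \cite{mai}. There the total unused capacity is determined by the customers and the number of routes. Some route has at least the average share, and choosing that route permits the capacity test to be rounded to the leading bits of the total. Our search makes a similar choice with intervals in place of routes. A feasible route, however, has nonnegative unused capacity, so the total bounds every part. An interval need not have this property. Section~\ref{sec:search} supplies the argument that replaces it.

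\emph{Games and circuits.} Karchmer and Wigderson \cite{kw} characterized circuit depth by two-player games. The $k$-player game and its translation into circuits are due to Kozachinskiy and Podolskii \cite{kp}. Section~\ref{sec:circuit} follows their method of simulating all assignments of candidates to players at once, together with the merging step of Hirt and Maurer \cite{hm}. We include that proof because we need polynomial size and polynomial construction time. The new ingredient is the search to which it is applied.

\emph{Searching with partial comparisons.} Low-order bits of counts suffice to find a position where two strings of different weight differ, as in the protocols of Brodal and Husfeldt \cite{bh}. That method does not control the sign of the difference. Checking a computation over nested blocks is familiar from interactive coding \cite{schulman}. Andersson, Hagerup, H\aa stad, and Petersson \cite{ahhp} study a search in a sorted array of strings in which partial comparisons can mislead, and their bounds also contain a doubly logarithmic factor. Our tables are not sorted, and only their sum is relevant.

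\emph{Approximate thresholds.} Cohen et al.\ \cite{cohen} construct logarithmic-depth formulas with gap $\Omega(1/\sqrt{\log N})$ for general $k$. The proof of Theorem~\ref{th:gap} follows their plan of sampling and then compressing with expanders. It uses Theorem~\ref{th:exact} on each sample. With the binary-search circuits in its place, the same proof would reach only the gap $2^{-O(\sqrt{\log N})}$.

\emph{Comparison.} For $k=2$, Theorem~\ref{th:exact} is weaker than the bound from sorting networks. It does, however, use no expanders. Dobrokhotova-Maikova, Kozachinskiy, and Podolskii \cite{dkp} sought simple explicit monotone circuits for majority and obtained depth $O(\log^{5/3}N)$. Our construction gives $O(\log N\log\log N)$, with large constants.

\emph{Organization.} Section~\ref{sec:model} fixes the search problem and the notation. Section~\ref{sec:search} solves it and proves Theorem~\ref{th:game}. Sections~\ref{sec:states} and~\ref{sec:circuit} turn the search into the circuit of Theorem~\ref{th:exact}. Section~\ref{sec:gap} proves Theorem~\ref{th:gap}, and Section~\ref{sec:limits} discusses the remaining factor.

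\section{The threshold problem}\label{sec:model}
\subsection{Problem statement}
The \emph{weight} of a Boolean input is its number of ones. By the following standard fact \cite{hm,kp}, it suffices to control the inputs that a circuit must reject.

\begin{lemma}\label{lem:zero}
Any $k$ inputs on which a $k$-circuit outputs zero have a common zero coordinate. Consequently, a $k$-circuit on $N$ variables that outputs zero on every input of weight at most $a$ outputs one on every input of weight at least $N-(k-1)a$.
\end{lemma}
\begin{proof}
Consider a gate that is zero on all $k$ inputs. Each input makes at most one of its $k+1$ incoming wires equal to one. Some incoming wire is therefore zero on all $k$ inputs. Following such wires from the output leads to a variable.

If $z$ has weight at least $N-(k-1)a$, its zero coordinates can be covered by $k-1$ inputs of weight at most $a$. These inputs and $z$ have no common zero coordinate, so the circuit cannot reject $z$.
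\end{proof}

For $N=kn+1$ and $a=n$, the second weight is $n+1$. Theorem~\ref{th:exact} thus asks for a $k$-circuit that is zero on every input of weight at most $n$.

\subsection{Model of computation and notation}
Logarithms have base two. Inside asymptotic bounds, $\log x$ means $\max\{1,\log_2x\}$. A \emph{power of two} may have a negative exponent.

Let $2\le k\le N$ and $b=\lceil\log N\rceil$. A \emph{table system} consists of $k$ functions
\[
 P_j:\{0,\ldots,N\}\to\{0,\ldots,2^b-1\}\qquad(1\le j\le k).
\]
The boundary values are known and satisfy $P_j(0)=0$ and $\sum_jP_j(N)=N-1$. The other entries are read one bit at a time, and the cost of a search is the number of bits read. In the application, $P_j(t)$ counts the claims of player $j$ on the first $t$ positions. The search will not assume that the tables are monotone.

An \emph{interval} $I=(l,r]$, with $0\le l\le r\le N$, has length $|I|=r-l$ and \emph{unused capacity}
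\begin{equation}\label{eq:unused}
 u(I)=|I|-\sum_{j=1}^k\bigl(P_j(r)-P_j(l)\bigr).
\end{equation}
This quantity is additive over partitions into intervals. In every table system,
\begin{equation}\label{eq:range}
 u((0,N])=1,\qquad |u(I)|\le N+k2^b\le3kN.
\end{equation}
A position $t$ is \emph{free} if $u((t-1,t])\ge1$. Additivity shows that a free position exists. The task is to find one.

For a power of two $M$, the \emph{residue} $[x]_M$ is the number in $(-M/2,M/2]$ that differs from $x$ by an integer multiple of $M$. Its absolute value is the distance from $x$ to $M\mathbb Z$. Table~\ref{tab:notation} summarizes the symbols used in the search.

\begin{table}[t]
\centering\small
\caption{Notation for the search.\label{tab:notation}}
\begin{tabularx}{\linewidth}{@{}lX@{}}
\toprule
Symbol & Meaning\\
\midrule
$u(I)$, $[x]_M$ & unused capacity of $I$, centered residue of $x$ modulo $M$\\
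$h$ & integer length exponent of an interval, with $|I|\le\lceil2^h\rceil$\\
$e$ & integer scale of the residue of $u(I)$\\
$i$ & level of a recursive call\\
$s_i=2^i+4$ & progress guaranteed at level $i$\\
$d_i=6\cdot2^i$ & largest decrease of $h$ at level $i$\\
$m_i=16\cdot2^i$ & number of bits examined above the scale $e$\\
$T=2^{e+s_i}$, $M=2^{e+m_i}$ & target and modulus of a call\\
$\delta$ & error bound of a measurement\\
\bottomrule
\end{tabularx}
\end{table}

\section{Choosing an interval by unused capacity}\label{sec:search}
To compare the shares of a known total, we read a window of bits around the scale of that total. Bits below the window cause a small error. Bits above it leave the answer undetermined by a multiple of the modulus.

\begin{lemma}[Measurement]\label{lem:measure}
Let $\delta\le M$ be powers of two with $M\ge2$, and let $I$ be an interval. By reading $O(k\log(2kM/\delta))$ bits, in locations determined by $I$, $M$, and $\delta$, one obtains an \emph{estimate} $y\in(-M/2,M/2]$ with
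\[
 \bigl|[u(I)-y]_M\bigr|\le\delta
\]
in every table system that agrees with those bits.
\end{lemma}
\begin{proof}
Put $\eta=\max\{1,\delta/2^{\lceil\log k\rceil}\}$. In each of the $2k$ entries in \eqref{eq:unused}, keep the bits whose place values lie in $[\eta,M)$ and replace the others by zero. Let $y$ be the residue of the resulting expression. Higher bits contribute multiples of $M$. The lower bits of an entry contribute between $0$ and $\eta-1$, so their net contribution has absolute value at most $k(\eta-1)\le\delta$.
\end{proof}

We call this \emph{measuring $I$ with $(M,\delta)$}. The next lemma says when residues can be added as ordinary integers.

\begin{lemma}[Measured partition]\label{lem:partition}
Suppose $\delta\le T\le M/2^{11}$. Partition $I$ into at most $64$ intervals and measure each with $(M,\delta)$. Let $J$ be one of them, with estimate $y$.
\begin{enumerate}
\item[(a)] If $|y|\ge2T$, then $|[u(J)]_M|\ge T$.
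\item[(b)] If $|y|<2T$, then $[u(J)]_M$ lies in $[y-\delta,y+\delta]$.
\item[(c)] If all estimates have absolute value below $2T$, the residues of the parts sum to $[u(I)]_M$.
\end{enumerate}
Parts (a) and (b) depend only on the measurement of $J$.
\end{lemma}
\begin{proof}
Write $u(J)\equiv y+\xi\pmod M$ with $|\xi|\le\delta$. Adding $\xi$ changes the distance to $M\mathbb Z$ by at most $\delta\le T$, which gives (a). In (b) we have $|y+\xi|<3T<M/2$, so $y+\xi$ is the residue. In (c), the sum of the residues is congruent to $u(I)$ and has absolute value below $192T<M/2$.
\end{proof}

For example, suppose that $u(I)=1$ and that the halves of $I$ have unused capacities $-15$ and $16$. Modulo $16$ these appear as $1$ and $0$, so a search with that modulus enters the overfull half. A later measurement modulo $256$ reveals the value $-15$. The work in that half is lost, but the other half is now known to have sixteen times the original unused capacity.

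\emph{Letting errors count as progress.} We measure progress by $e-2h$, where $2^e$ approximates the unused capacity and $\lceil2^h\rceil$ bounds the length. The exponent $h$ may become negative once the interval has length one. Algorithm~\ref{alg:search} uses the constants $s_i,d_i,m_i$ of Table~\ref{tab:notation}. A call is allowed to return an overfull interval, provided that the excess is large. Its caller then moves to one of the two neighboring parts.

\begin{algorithm}[tbp]
\caption{$\Search_i(I,h,e)$}\label{alg:search}
\begin{algorithmic}[1]
\State Set $T=2^{e+s_i}$ and $M=2^{e+m_i}$.
\If{$i=0$}
  \State Split $I$ into $64$ intervals whose lengths differ by at most one.
  \State Measure each with $(M,2^{e-8})$.
  \State If some part $A$ has an estimate of absolute value at least $2T$, \Return $(A,h)$.
  \State \Return $(A,h-6)$, where $A$ is a part with the largest estimate.
\EndIf
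\State Set $(I_0,h_0,e_0)=(I,h,e)$.
\For{$r=1,2$}
  \State $(J,h')\gets\Search_{i-1}(I_{r-1},h_{r-1},e_{r-1})$ and $\delta\gets2^{e_{r-1}-2d_{i-1}}$.
  \State Measure $J$ and the two parts of $I_{r-1}$ on either side of $J$ with $(M,\delta)$.
  \State If some part $A$ has an estimate of absolute value at least $2T$, \Return $(A,h)$.
  \If{the estimate of $J$ is positive}
    \State $(I_r,h_r)\gets(J,h')$.
  \Else
    \State Let $I_r$ be a side part with the larger estimate, and set $h_r\gets h_{r-1}$.
  \EndIf
  \State $e_r\gets\lfloor\log(y-\delta)\rfloor$, where $y$ is the estimate of $I_r$.
\EndFor
\State \Return $(I_2,h_2)$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}[Search]\label{pr:search}
Put $T=2^{e+s_i}$ and $M=2^{e+m_i}$, and suppose that
\begin{equation}\label{eq:pre}
 |I|\le\lceil2^h\rceil,\qquad 2^e\le[u(I)]_M\le2^{e+2}.
\end{equation}
Then $\Search_i(I,h,e)$ returns a pair $(A,g)$ with $A\subseteq I$, $|A|\le\lceil2^g\rceil$, $0\le h-g\le d_i$, and
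\begin{equation}\label{eq:post}
 [u(A)]_M\ge T\,4^{g-h}\qquad\text{or}\qquad[u(A)]_M\le-T.
\end{equation}
Condition \eqref{eq:post} follows from the call's last measurement of $A$ alone. Each measurement made by the call itself reads $O(k(2^i+\log k))$ bits. Including its recursive calls, it reads $O(k2^i(i+\log k))$ bits.
\end{proposition}
\begin{proof}
Condition \eqref{eq:pre} forces $M\ge2$, because an integer has residue zero modulo every smaller power of two. Also $m_i-s_i\ge11$. Every error bound used below is at most $T$, so Lemma~\ref{lem:partition} applies. If a call returns because an estimate has absolute value at least $2T$, part (a) gives \eqref{eq:post} with $g=h$. We may therefore assume that all estimates under consideration have absolute value below $2T$. We proceed by induction on $i$.

\emph{Level zero.} Each part has length at most $\lceil2^{h-6}\rceil$. By Lemma~\ref{lem:partition}(c), the $64$ residues sum to at least $2^e$, so one of them is at least $2^{e-6}$. The largest estimate is therefore at least $2^{e-6}-2^{e-8}$. By part (b), the corresponding residue is at least
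\[
 2^{e-6}-2\cdot2^{e-8}=2^{e-7}=T\,4^{-6}.
\]

\emph{Invariant at higher levels.} Let $i\ge1$, and abbreviate $s=s_{i-1}\ge5$ and $d=d_{i-1}$. We show for $r=0,1,2$ that
\begin{gather}
 I_r\subseteq I,\qquad |I_r|\le\lceil2^{h_r}\rceil,\qquad 0\le h-h_r\le rd,\label{eq:inv1}\\
 2^{e_r}\le[u(I_r)]_M\le2^{e_r+2},\label{eq:inv2}\\
 e_r\le e+s_i,\qquad e_r-2h_r\ge e-2h+r(s-2).\label{eq:inv3}
\end{gather}
For $r=0$ this is immediate from \eqref{eq:pre}. Assume these statements for $r-1$.

\emph{The recursive call.} Its modulus is $M'=2^{e_{r-1}+m_{i-1}}$ and its target is $T'=2^{e_{r-1}+s}$. Since $e_{r-1}\le e+s_i$ and $s_i+m_{i-1}\le m_i$, we have $M'\le M$. The residue in \eqref{eq:inv2} for $I_{r-1}$ is positive and at most $M'/2$, so it is also the residue modulo $M'$. The recursive call thus satisfies \eqref{eq:pre} and returns a pair $(J,h')$ that satisfies \eqref{eq:post} modulo $M'$.

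Put $x=[u(J)]_M$ and $E=e_{r-1}+s-2(h_{r-1}-h')$. Either $x=[u(J)]_{M'}$, or $x$ lies outside $(-M'/2,M'/2]$ and hence $|x|\ge M'/2\ge T'\ge2^E$. In both cases,
\begin{equation}\label{eq:lift}
 x\ge2^E\qquad\text{or}\qquad x\le-T'.
\end{equation}
Thus an error caused by the smaller modulus does not weaken the guarantee.

\emph{Selecting a part.} Since $h_{r-1}-h'\le d$ and $s\ge5$, we have $\delta\le2^{E-5}\le T'/32$. By Lemma~\ref{lem:partition}(b), the estimate of $J$ has the sign of $x$. Let $y$ be the estimate of the selected interval $I_r$.
\begin{itemize}
\item If $x>0$, then $I_r=J$ and $y-\delta\ge2^E-2\delta\ge2^{E-1}$.
\item If $x<0$, Lemma~\ref{lem:partition}(c) shows that the residues of the side parts sum to $[u(I_{r-1})]_M-x\ge T'$. One of them has at least the average residue $T'/2$. Hence $y-\delta\ge T'/2-2\delta\ge T'/4$.
\end{itemize}
In both cases \eqref{eq:inv1} holds, $e_r$ is defined, and
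\[
 e_r\ge e_{r-1}+s-2-2(h_{r-1}-h_r).
\]
This gives the second inequality in \eqref{eq:inv3}, and it shows that $2^{e_r}\ge\delta$. The first inequality in \eqref{eq:inv3} follows from $2^{e_r}\le y-\delta<2T$. Finally, Lemma~\ref{lem:partition}(b) gives
\[
 2^{e_r}\le y-\delta\le[u(I_r)]_M\le y+\delta<2^{e_r+1}+2\delta\le2^{e_r+2}.
\]
This proves \eqref{eq:inv2} from the measurement of $I_r$ alone.

\emph{Output.} We have $2d=d_i$ and $2(s-2)=s_i$. For $r=2$, the invariant gives $[u(I_2)]_M\ge2^{e_2}\ge T\,4^{h_2-h}$, as required.

\emph{Number of bits.} At level zero, $\log(M/\delta)=24$. At a higher level, \eqref{eq:inv1} and \eqref{eq:inv3} give $e_{r-1}\ge e-2d$, so $\log(M/\delta)\le m_i+4d=28\cdot2^i$. Lemma~\ref{lem:measure} gives the bound for one measurement. If $q_i$ is the total cost at level $i$, then
\[
 q_0=O(k\log k),\qquad q_i\le2q_{i-1}+O\bigl(k(2^i+\log k)\bigr).
\]
Hence $q_i=O(k2^i(i+\log k))$.
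\end{proof}

\begin{lemma}[The outermost call]\label{lem:top}
Let $i^*$ be the least $i\ge0$ with $2^{s_i}>3kN\cdot4^b$. Then $2^{i^*}=O(\log N)$, and $\Search_{i^*}((0,N],b,0)$ returns an interval $(t-1,t]$ with $t$ free.
\end{lemma}
\begin{proof}
The bound on $i^*$ follows from $k\le N$. By \eqref{eq:range}, condition \eqref{eq:pre} holds and every interval satisfies $|u(A)|\le3kN<T\le M/2$. Residues are therefore true values, and the second alternative in \eqref{eq:post} is impossible. The returned pair satisfies
\[
 3kN\ge u(A)\ge2^{s_{i^*}}4^{g-b}>3kN\cdot4^g.
\]
Thus $g<0$ and $|A|\le1$. Since $u(A)>0$, the interval consists of one free position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:game}]
Let $X_j$ be the set of player $j$. The players announce their sizes using $kb$ bits. For $t<N$ put $P_j(t)=|X_j\cap\{1,\ldots,t\}|$. Put $P_j(N)=|X_j|$ for $j\ge2$, and choose $P_1(N)\ge|X_1|$ so that the last entries sum to $N-1$. The players run the call in Lemma~\ref{lem:top}, and each bit of $P_j$ that it reads is announced by player $j$. Proposition~\ref{pr:search} gives the communication bound.

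Every difference $P_j(t)-P_j(t-1)$ is nonnegative, and it is positive if $t\in X_j$. At a free position these differences sum to at most zero. Hence $t$ lies in none of the sets.
\end{proof}

\section{A search with polynomially many states}\label{sec:states}
The full history of the search can have more than logarithmic length. To obtain a circuit of polynomial size, we show that the search may forget most of it. From now on $k$ is fixed, $N=kn+1$, and the boundary values are $P_j(N)=n$.

A \emph{search program} is a rooted acyclic graph of states. Each state carries a \emph{record}, which is a partial assignment to the unknown bits of the tables. The following conditions are required.
\begin{itemize}
\item The record of the root is empty.
\item A nonfinal state queries a bit outside its record and has one successor for each answer. The record of the successor is contained in the old record extended by that answer.
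\item A final state names a position $t$. Its record and the boundary values determine $P_j(t-1)$ and $P_j(t)$ for all $j$, and these values show that $t$ is free.
\end{itemize}
The \emph{depth} of the program is the length of its longest path. A forgotten bit may be queried again, and both answers must then be provided for.

\begin{proposition}[Bounded memory]\label{pr:program}
A search program of depth $O(\log N\log\log N)$ with $N^{O(1)}$ states can be constructed in time polynomial in $N$.
\end{proposition}
\begin{proof}
\emph{Storage.} Run the call in Lemma~\ref{lem:top} with the following rule. An active call stores its own measurements and those handed to it by its recursive calls. On returning, it hands over its last measurement of the returned interval and discards the others. The record is the union of all stored measurements, including the one in progress. A bit already in the record is copied instead of being queried. The record is therefore always consistent with some table system. At the end, keep the measurement of $(t-1,t]$ and read the remaining bits of all $P_j(t-1)$ and $P_j(t)$.

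\emph{Correctness for arbitrary answers.} We claim the following by induction on the level. Suppose that \eqref{eq:pre} holds in every table system consistent with the record when a call starts. Then, whatever answers it receives, the call returns a pair with the properties in Proposition~\ref{pr:search}, within the same number of queries. Here \eqref{eq:post} holds in every system consistent with the measurement handed over.

The record present at the start is retained throughout the call. At level zero nothing is discarded before the return. We may thus apply the proof of Proposition~\ref{pr:search} to any system consistent with the record at that moment.

At a higher level, consider round $r$. The bounds \eqref{eq:inv2} for $I_{r-1}$ hold in every system consistent with the record. For $r=1$ this is the hypothesis, and for $r=2$ they follow from a stored measurement. The induction hypothesis therefore applies to the recursive call. After the three measurements of the round, choose any system consistent with the record. It satisfies the bounds for $I_{r-1}$, the guarantee \eqref{eq:post} of the recursive call, and the guarantees of the three estimates. The analysis of the round uses no other facts about the tables. Its conclusions \eqref{eq:inv1} and \eqref{eq:inv3} concern computed quantities and do not depend on the chosen system. Its conclusions about residues follow from a single stored measurement. This proves the claim.

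The relations \eqref{eq:range} hold in every table system. The argument of Lemma~\ref{lem:top} therefore shows that the final record certifies a free position. The last step adds $O(\log N)$ queries.

\emph{Counting states.} Let $a_i$ bound the number of intervals that a call at level $i$ can return from a given interval $I$. Then $a_0=64$. Each round chooses the result of a recursive call and one of three parts, so
\[
 a_i\le3a_{i-1}+9a_{i-1}^2\le12a_{i-1}^2,\qquad\text{whence}\qquad a_i\le768^{2^i}.
\]
Given the arguments of a call, its returned interval thus has a description of $O(2^i)$ bits. The returned length exponent and the exponent of $\delta$ each have $O(2^i)$ possible values, and the measurement handed over contains $O(2^i)$ bits. The whole result has a description of $O(2^i)$ bits.

An active call at level $i$ stores at most two such results, a constant number of its own measurements, and its place in the code. These take $O(2^i)$ bits and determine the arguments of its active recursive call. The entire stack therefore takes
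\[
 \sum_{i\le i^*}O(2^i)=O(\log N)
\]
bits. So does the last step. Take the possible memory contents at queries and at termination as states. Every path from the root is a run on some sequence of answers. The graph is therefore acyclic and has the stated depth. It can be generated by a search from the root in polynomial time.
\end{proof}

\section{From searches to circuits}\label{sec:circuit}
A circuit sees one input, whereas a search program reads $k$ tables. We maintain $k$ candidate descriptions of the input and simulate the program for every way of assigning candidates to tables, following \cite{kp}. Refining the candidates increases their number. The next lemma, from \cite{hm}, brings it back to $k$.

\begin{lemma}[Merging]\label{lem:merge}
Let $Z_1,\ldots,Z_L$ be sets of inputs, with $L\ge k$. Suppose that for each $k$-element set $A\subseteq\{1,\ldots,L\}$ a wire $G_A$ is zero on $\bigcup_{a\in A}Z_a$. Adding at most $2^L$ gates and depth $L-k$ gives a wire that is zero on $Z_1\cup\cdots\cup Z_L$.
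\end{lemma}
\begin{proof}
For $|A|>k$, choose distinct $a_0,\ldots,a_k\in A$ and put
\[
 G_A=\Th^{k+1}_2\bigl(G_{A\setminus\{a_0\}},\ldots,G_{A\setminus\{a_k\}}\bigr).
\]
Let $z\in Z_a$ with $a\in A$. By induction on $|A|$, every argument of this gate is zero on $z$, except possibly the one that omits $a$. Hence $G_A(z)=0$.
\end{proof}

Call $z\in\{0,1\}^N$ \emph{light} if its weight is at most $n$. Its table is defined by $P_z(t)=z_1+\cdots+z_t$ for $t<N$ and $P_z(N)=n$. For every position $t$,
\begin{equation}\label{eq:light}
 P_z(t)-P_z(t-1)\ge z_t\ge0.
\end{equation}

\begin{lemma}[Simulation]\label{lem:simulate}
A search program with $S$ states and depth $q$ yields, in time polynomial in $S$ and $N$, a $k$-circuit of depth $O(q)$ that is zero on every light input.
\end{lemma}
\begin{proof}
\emph{Configurations.} Write $[k]=\{1,\ldots,k\}$ and call its elements \emph{labels}. A \emph{configuration} $V$ assigns a state $v_\pi$ to every map $\pi:[k]\to[k]$. Here $\pi(j)$ is the label that supplies table $j$. A light input $z$ \emph{fits} label $c$ in $V$ if, whenever $\pi(j)=c$, the table $P_z$ agrees with the bits of table $j$ in the record of $v_\pi$.

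The \emph{height} of $V$ is the length of the longest path that starts at one of its states. By induction on the height, we construct a wire $G(V)$ that is zero on every light input fitting some label in $V$.

\emph{Height zero.} All states are final. Call a label $c$ \emph{refuted} if, for some $\pi$ and $j$ with $\pi(j)=c$, the record of $v_\pi$ shows $P_j(t)<P_j(t-1)$ at the position $t$ named by $v_\pi$. By \eqref{eq:light}, no light input fits a refuted label. If all labels are refuted, let $G(V)$ be any variable.

Otherwise choose $\pi$ whose image is the set of unrefuted labels, and let $t$ be the position named by $v_\pi$. The $k$ recorded differences $P_j(t)-P_j(t-1)$ are nonnegative and sum to at most zero. They are all zero. By \eqref{eq:light}, every light input fitting an unrefuted label has $z_t=0$. Take $G(V)=z_t$.

\emph{Positive height.} A \emph{location} specifies an entry and a bit position, but not a table. Let $B$ be the set of locations queried by the nonfinal states of $V$. Thus $|B|\le k^k$. A \emph{refined label} is a pair $(c,\alpha)$ with $c\in[k]$ and $\alpha\in\{0,1\}^B$. Let $Z_{c,\alpha}$ consist of the light inputs that fit $c$ and whose tables take the values $\alpha$ on $B$. The union of these $L=k2^{|B|}$ sets contains every input that $G(V)$ must reject.

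Given $k$ refined labels $(c_1,\alpha_1),\ldots,(c_k,\alpha_k)$, define a configuration $V'$ as follows. For $\sigma:[k]\to[k]$, put $\pi(j)=c_{\sigma(j)}$. If $v_\pi$ is final, set $v'_\sigma=v_\pi$. If it queries location $x$ of table $j$, let $v'_\sigma$ be its successor for the answer $\alpha_{\sigma(j)}(x)$. The height of $V'$ is smaller than that of $V$.

Every $z\in Z_{c_a,\alpha_a}$ fits label $a$ in $V'$. Indeed, if $\sigma(j)=a$, then $\pi(j)=c_a$, so the old bits of table $j$ agree with $P_z$. A new bit of table $j$ is taken from $\alpha_a$ and also agrees with $P_z$. Hence $G(V')$ is zero on the union of the $k$ chosen sets. Lemma~\ref{lem:merge} now gives $G(V)$.

\emph{Size and depth.} There are at most $S^{k^k}$ configurations. Each adds a number of gates and a depth bounded in terms of $k$ alone. They can be processed in order of increasing height in polynomial time. In the configuration whose states are all the root, every light input fits every label. Its wire is the required output.
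\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Apply Lemma~\ref{lem:simulate} to the program of Proposition~\ref{pr:program}. The resulting circuit has the stated depth and construction time, and it rejects every input of weight at most $n$. By Lemma~\ref{lem:zero} it accepts all other inputs.
\end{proof}

\section{A depth sensitive to the gap}\label{sec:gap}
We use one external result. For every $w\ge1$ there is an $8$-regular multigraph on $w^2$ vertices, constructible in time polynomial in $w$, whose normalized adjacency matrix has norm at most $5\sqrt2/8<1$ on the vectors orthogonal to the constants. These are the expanders of Margulis and of Gabber and Galil \cite{gg}; see \cite[Theorem~8.2]{hlw}. Taking a fixed power gives a constant degree $D>k$ and a norm $\lambda\le1/(4k)$.

\begin{proof}[Proof of Theorem~\ref{th:gap}]
By Lemma~\ref{lem:zero}, it suffices to reject every input $z$ of weight at most $a$. Note that $\eps\ge1/(kN)$.

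\emph{Sampling.} Put $n'=\lceil2/\eps^2\rceil$ and $m=kn'+1$. Let $w$ be the least power of two with $w\ge\max\{m,2N/\eps\}$. Then $w$ is polynomial in $N$. Choose a map $\varphi:\mathbb F_w\to\{1,\ldots,N\}$ whose fibers have size at most $w/N+1$. For a uniform $x\in\mathbb F_w$,
\[
 \Pr[z_{\varphi(x)}=1]\le\frac aN+\frac aw\le\frac1k-\frac\eps2.
\]
Fix distinct $x_1,\ldots,x_m\in\mathbb F_w$. For each pair $(\alpha,\beta)\in\mathbb F_w^2$, apply the circuit of Theorem~\ref{th:exact} for $\Th^m_{n'+1}$ to the variables $z_{\varphi(\alpha+\beta x_j)}$, $1\le j\le m$. This stage has depth $O(\log(1/\eps)\log\log(1/\eps))$.

For a uniform pair $(\alpha,\beta)$, the sampled bits are pairwise independent. Their sum has variance at most $m/4$. The output is one only if this sum exceeds $m/k$, and hence exceeds its mean by at least $m\eps/2$. By Chebyshev's inequality, the fraction of ones among the $w^2$ outputs is at most $1/(m\eps^2)\le1/(2k)$.

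\emph{Compression.} Suppose that $w^2$ wires carry a fraction $\mu\le1/(2k)$ of ones, with $w\ge2$. Identify them with the vertices of the $D$-regular expander. Put $n''=\lceil D/k\rceil-1$, so that $kn''+1\le D$. At each vertex, apply the constant-size circuit for $\Th^{kn''+1}_{n''+1}$ to its first $kn''+1$ neighbors, counted with multiplicity. It outputs one only if at least a fraction $1/k$ of all its neighbors are one.

Let $f$ be the vector of wire values and $A$ the normalized adjacency matrix. Then
\[
 \|Af-\mu\mathbf1\|_2^2\le\lambda^2\|f\|_2^2=\lambda^2\mu w^2.
\]
Each vertex with output one contributes at least $1/(4k^2)$ to the left side. There are therefore at most $4k^2\lambda^2\mu w^2\le\mu w^2/4$ such vertices. Keep any fixed set of $(w/2)^2$ outputs. The fraction of ones among them is again at most $\mu$.

Repeat this step with $w/2$ in place of $w$. After $O(\log N)$ steps of constant depth, one wire remains. Its fraction of ones is below one, so it is zero. Both stages are constructed in polynomial time.
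\end{proof}

\section{The boundary at logarithmic depth}\label{sec:limits}
\emph{The source of the extra factor.} The recursion has $O(\log\log N)$ levels, and each level reads $O(\log N)$ bits in total. The measurements at level $i$ ensure that an error hidden from this level has at least $\Omega(2^i)$ bits above the current scale. Such an error provides enough progress to replace the call. Omitting levels would let a long call end with an error too small to pay for it. We have not found a way to share these measurements among the levels.

\emph{Independent sampling.} Valiant's method iterates a fixed gadget that preserves the critical density and amplifies deviations from it. For $k\ge3$ no such gadget exists. The proof is the classical ultrafilter argument from social choice.

\begin{proposition}\label{pr:drift}
Let $k\ge3$, and let $C$ be a $k$-circuit that does not compute a single variable. If its inputs are independently one with probability $1/k$, it outputs one with probability greater than $1/k$.
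\end{proposition}
\begin{proof}
Identify inputs with sets of variables, and assign each variable independently to one of $k$ parts. Each part has the stated distribution. By Lemma~\ref{lem:zero}, at least one part is accepted. The probability is thus at least $1/k$, and equality requires exactly one accepted part in every partition.

Assume equality. The circuit is monotone and rejects the empty set. Let $A$ be a minimal accepted set. Its complement is rejected. If $|A|\ge2$, split $A$ into two nonempty sets. These two sets, the complement of $A$, and $k-3$ empty sets form a partition with no accepted part. Hence $A=\{t\}$ for some $t$. Every set containing $t$ is then accepted and every other set is rejected, so $C$ computes a variable.
\end{proof}

This proposition excludes one method. It gives no lower bound on the depth of general $k$-circuits.

\section{Concluding remarks}\label{sec:conclusion}
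For every fixed $k$, the exact threshold $1/k$ has polynomial-size $k$-circuits whose depth is within a factor $O(\log\log n)$ of optimal. The search behind them needs only the bits near the scale of the unused capacity, because overlooking a large overload creates a correspondingly large surplus elsewhere. The depth is logarithmic once the gap reaches $N^{-1/\log\log N}$.

The main remaining question is the conjecture of Cohen et al.\ for $k\ge3$. By \cite{kp}, already its nonconstructive form is equivalent to an $O(\log n)$-bit protocol for the $k$-player game. Our protocol announces only bits of prefix counts. It would be useful to know whether $O(\log n)$ such bits can suffice, or whether a further improvement requires other messages.

\subsection*{Use of generative artificial intelligence}
This manuscript was written by Claude, an AI system. The proofs have not been machine-checked, and no computational experiments were run.

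\end{document}
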